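\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\gt}[1]{\xrightarrow{#1}}
\newcommand{\reach}{\rightarrow^{*}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}


\begin{document}

\title{A Short Proof That $\{0^n1^n\}$ Is a Simplest\\
Non-Regular Deterministic Context-Free Language}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Jan\v{c}ar and \v{S}\'{\i}ma by which
$L_\#=\{0^n1^n\mid n\geq 1\}$ reduces to every non-regular deterministic
context-free language. The original proof analyses an infinite computation of a
pushdown automaton, using K\"onig's lemma and Ramsey's theorem. Ours applies the
pigeonhole principle to the stack of a single configuration.

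The new ingredient is to order all languages linearly, in an arbitrary way, and
to record at each stack level how the languages of the control states compare.
The periodic behaviour that $\varepsilon$-steps can cause then disappears,
because a monotone periodic sequence is constant.
\end{abstract}

\section{Introduction}

Jan\v{c}ar and \v{S}\'{\i}ma~\cite{JS21} call a problem
\emph{$\mathcal{C}$-simple} when it reduces to all members of a
class~$\mathcal{C}$. They proved that $L_\#=\{0^n1^n\mid n\geq 1\}$ has this
property for the class DCFL$'$ of non-regular deterministic context-free
languages, under truth-table reductions by Mealy machines. Behind this is a
structural theorem: for each $L$ in DCFL$'$ there are non-empty words
$v,x,w,y,z$ such that, up to complementing $L$, the condition $vx^mwy^nz\in L$
expresses either $m=n$ or $m\leq n$. The theorem has been applied to neural
networks with one analog neuron~\cite{Sima22} and to shuffles of context-free
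languages~\cite{BCO26}. In this paper we prove it, at full strength, by a
shorter and more elementary argument.

The only earlier proof known to us is that of~\cite{JS21}. It uses K\"onig's
lemma to obtain an infinite computation of a deterministic pushdown automaton
(DPDA), and repeatedly shortens the prefixes of this computation. Ramsey's
theorem, for a colouring with seven components, then selects a stack segment,
and two case analyses determine the effect of pumping it.

Several of our ingredients come from there: the shape of the pumped computation,
its factorization by stack levels, the sets of ``down-states'' with their
congruence property, the backward search for a recurring state, and the final
shifting and rescaling of exponents. The authors of~\cite{JS21} in turn build
on~\cite{Jancar20}. Cutting a segment out of a smallest configuration with a
given language is the method of the regularity tests of Stearns~\cite{Stearns67}
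and Valiant~\cite{Valiant75}. Both \cite{Valiant75} and~\cite{JS21} control
$\varepsilon$-steps by finding a segment on which these steps act idempotently
(Valiant's \emph{null-transparent} segments; see also~\cite{GP26}). We need no
such segment. It is replaced by an ordering argument that we have not seen used
for this purpose.

Here is the idea of the proof. We take a high configuration that is lowest among
the reachable configurations with its language. Its stack contains a repeatable
segment $\gamma$, lying on a bottom part $\delta$, and by minimality the removal
of $\gamma$ changes the language. This yields a state $q$ and a word $z$ that is
accepted from $q\gamma^k\delta$ for some $k$ but not for all~$k$. If the answer
changes for the \emph{last} time at some $k$, then $z$ serves as a zero test for
a counter made of copies of $\gamma$, and the theorem follows. The difficulty is
that the answer might oscillate forever. For example, a DPDA can accept the
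regular language $(aa)^*\#$ by pushing a symbol for each $a$ and counting these
symbols modulo~$2$ by $\varepsilon$-steps after reading~$\#$. We exclude this by
choosing $\gamma$ so that the languages of the states are in the same relative
order over the stack $\gamma\delta$ as over the stack $\delta$.

Section~\ref{sec:defs} fixes the notation, states the theorem, and recalls the
textbook facts that we use. Section~\ref{sec:proof} contains the proof, and
Section~\ref{sec:concl} adds closing remarks.

\section{Pushdown Automata and the Jan\v{c}ar--\v{S}\'{\i}ma Theorem}
\label{sec:defs}

A \emph{DPDA} has finite sets $Q$, $\Delta$, $\Gamma$ of states, input letters,
and stack symbols, a set of accepting states, and finitely many rules
$pX\gt{a}q\gamma$, where $p,q\in Q$, $X\in\Gamma$,
$a\in\Delta\cup\{\varepsilon\}$, and $\gamma\in\Gamma^*$. Each $pX$ has at most
one rule for each $a$, and no other rule if it has an $\varepsilon$-rule. As
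in~\cite{JS21}, we use the usual normal form where $\gamma=\varepsilon$ in all
$\varepsilon$-rules.

A \emph{configuration} is a word $p\alpha\in Q\Gamma^*$, and its \emph{height}
is $|\alpha|$. In particular, a state is a configuration with empty stack. Rules
rewrite prefixes of configurations. We write $c\gt{u}c'$ if a (possibly empty)
computation leads from $c$ to $c'$ while reading $u\in\Delta^*$, and
$c\reach c'$ if this holds for some $u$. The language $\calL(c)$ consists of the
words leading from $c$ to configurations with accepting states. A language is
\emph{deterministic context-free} if it equals $\calL(q_0X_0)$ for a DPDA with
an initial configuration $q_0X_0\in Q\Gamma$. For $L\subseteq\Delta^*$ we put
$\overline{L}=\Delta^*\smallsetminus L$, and
$u\backslash L=\{u'\mid uu'\in L\}$ is the \emph{left quotient} of $L$ by~$u$.

\begin{theorem}[Jan\v{c}ar and \v{S}\'{\i}ma]\label{thm:main}
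For every non-regular deterministic context-free language $L\subseteq\Delta^*$
there are $v,x,w,y,z\in\Delta^+$ and $L'\in\{L,\overline{L}\}$ such that
\begin{itemize}
\item either for all $m,n\geq 0$: \ $vx^mwy^nz\in L'$ iff $m=n$,
\item or for all $m,n\geq 0$: \ $vx^mwy^nz\in L'$ iff $m\leq n$.
\end{itemize}
Hence, in both cases, for all $m\geq 0$ and $n>0$,
\begin{equation}\label{eq:cond}
\left(vx^mwy^{n-1}z\notin L'\ \text{ and }\ vx^mwy^nz\in L'\right)
\quad\text{iff}\quad m=n.
\end{equation}
\end{theorem}

Condition~\eqref{eq:cond} is the conclusion of Theorem~1 in the arXiv version
of~\cite{JS21}, and the two alternatives are the sharper form obtained in its
proof. The reduction of $L_\#$ to $L$ is read off from~\eqref{eq:cond} as
in~\cite{JS21}: a Mealy machine rejects inputs outside $0^+1^+$, translates
$0^m1^n$ into $vx^mwy^{n-1}$, and asks the oracle $L$ about the extensions of
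this word by $z$ and by~$yz$.

We use three textbook facts~\cite{HU79}. A language with finitely many left
quotients is regular. Context-free languages are closed under inverse
homomorphisms and under left and right quotients by words. They also satisfy the
pumping lemma, which we need only for the following well-known consequence.

\begin{proposition}\label{prop:unary}
For a context-free language $L$ and words $u,y,z$ there is $P\geq 1$ such that
the words $uy^{Pn}z$, $n\geq 1$, are either all in $L$ or all outside $L$.
\end{proposition}

\begin{proof}
By the closure properties, the one-letter language $K=\{a^n\mid uy^nz\in L\}$ is
context-free. By the pumping lemma there is $d\geq 1$ such that each $a^n\in K$
with $n\geq d$ can be pumped in steps of some size between $1$ and $d$, whence
$a^{n+d!}\in K$. If $a^P\in K$ for some positive multiple $P$ of $d!$, then this
$P$ works. Otherwise $P=d!$ works.
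\end{proof}

\section{Proof of the Main Result (Theorem~\ref{thm:main})}
\label{sec:proof}

We derive the theorem from the following lemma.

\begin{lemma}\label{lem:witness}
For every non-regular deterministic context-free language $L\subseteq\Delta^*$
there are $v,x,w,y,z\in\Delta^*$ and $L'\in\{L,\overline{L}\}$ such that for all
$m,n\geq 0$:
\begin{enumerate}
\item[(i)] $vx^{m+1}wy^{n+1}z\in L'$ iff $vx^mwy^nz\in L'$;
\item[(ii)] $vx^mwz\in L'$ iff $m=0$.
\end{enumerate}
\end{lemma}

To obtain Theorem~\ref{thm:main}, take $P$ from Proposition~\ref{prop:unary} for
$L$ and the words $vw,y,z$, and replace $x,y$ by $x^P,y^P$. This preserves (i)
and~(ii). By~(i), the truth of $vx^mwy^nz\in L'$ depends only on $m-n$. By~(ii),
it is true for $m=n$ and false for $m>n$. By the choice of $P$, it has the same
truth value for all $m<n$. So one of the two alternatives of the theorem holds.
The words $x,y$ are non-empty, since $vwz$ and $vxwyz$ are in $L'$ while $vxwz$
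is not. Finally we replace $v,w,z$ by the non-empty words $vx$, $xwy$, $yz$,
which just adds $2$ to both exponents.

\paragraph*{Proof of Lemma~\ref{lem:witness}}
We fix a DPDA $\calM$ accepting $L$, and first break its steps into elementary
ones.

\medskip

\emph{Convention.} Each state $p$ of $\calM$ is of exactly one of three kinds,
and has only the rules listed:
\begin{itemize}
\item a \emph{reading} state has at most one rule $p\gt{a}q$ for each
$a\in\Delta$;
\item a \emph{pushing} state has a single rule $p\gt{\varepsilon}qX$, where
$X\in\Gamma$;
\item a \emph{popping} state has at most one rule $pX\gt{\varepsilon}q$ for each
$X\in\Gamma$.
\end{itemize}
Only reading states can be accepting, and $L=\calL(s)$ for a start state $s$.
(Reading and pushing rules apply also when the stack is empty.)

This loses no generality. The new automaton first pushes a fresh bottom symbol
and then~$X_0$. To simulate an original state $p$, it pops the top symbol $X$.
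If $pX\gt{\varepsilon}q$ is an original rule, it continues with $q$. Otherwise
it enters a reading state that remembers $pX$; on a letter $a$ with a rule
$pX\gt{a}q\gamma$ it pushes $\gamma$ symbol by symbol and continues with $q$.
One extra bit records whether the original automaton has been in an accepting
state since the last letter was read (or since the start, if there was none). A
reading state is accepting iff this bit is set.

\medskip

Computations do not depend on the part of the stack that they do not pop. Thus
$p\alpha\gt{u}q\beta$ entails $p\alpha\delta\gt{u}q\beta\delta$. Also, a
computation $p\alpha\beta\gt{u}q$ \emph{splits}, at its first configuration of
height $|\beta|$, into $p\alpha\gt{u_1}r$ and $r\beta\gt{u_2}q$, where
$u=u_1u_2$. Determinism gives
\begin{equation}\label{eq:quot}
c\gt{u}c'\quad\text{implies}\quad\calL(c')=u\backslash\calL(c).
\end{equation}
Indeed, it suffices to check single steps: a step reading $a$ is the only way to
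start reading a word that begins with $a$, and an $\varepsilon$-step is the only
step from a non-accepting configuration.

We say that a word \emph{separates} $c$ and $c'$ if it lies in exactly one of
$\calL(c)$ and $\calL(c')$.

\begin{claim}\label{cl:expose}
If $z$ separates $p\alpha\delta$ and $p\alpha\delta'$, then $p\alpha\gt{u}r$ for
a prefix $u$ of $z$ and a state $r$ with $\calL(r\delta)\neq\calL(r\delta')$.
\end{claim}

\begin{proof}
Say $z\in\calL(p\alpha\delta)$. The accepting computation must visit height
$|\delta|$, as otherwise it would also work with $\delta'$ in place of $\delta$.
Its part up to the first such visit gives $p\alpha\gt{u}r$ with $z=uz'$.
By~\eqref{eq:quot}, $z'$ separates $r\delta$ and $r\delta'$.
\end{proof}

We now choose the stack segment to be pumped. Fix any linear order $\preceq$ on
the languages over $\Delta$, for instance the lexicographic order of their
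characteristic sequences.

\begin{claim}\label{cl:segment}
There are $p\in Q$, $S\subseteq Q$, and $\gamma,\delta\in\Gamma^*$ such that
\begin{enumerate}
\item $s\reach p\delta$, \ $p\reach p\gamma$, \ and $p\reach r$ for all
$r\in S$;
\item for each $r\in S$ there is $r'\in S$ with $r'\gamma\reach r$;
\item $\calL(r\gamma\delta)\neq\calL(r\delta)$ for some $r\in S$;
\item for all $r,r'\in Q$: \ $\calL(r\delta)\preceq\calL(r'\delta)$ iff
$\calL(r\gamma\delta)\preceq\calL(r'\gamma\delta)$.
\end{enumerate}
\end{claim}

\begin{proof}
Let $N$ be the size of $Q\times 2^Q\times 2^{Q\times Q}$. The language $L$ has
infinitely many non-empty left quotients, and by~\eqref{eq:quot} each is the
language of a configuration reachable from~$s$. Only finitely many
configurations have height below $N$. So there is a reachable configuration
$\bar{p}\alpha$ of height $h\geq N$ such that \emph{no reachable configuration
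of smaller height has the same language}.

Fix a computation from $s$ to $\bar{p}\alpha$. For $0\leq i\leq h$ write
$\alpha=\beta_i\alpha_i$ with $|\alpha_i|=i$. Each step changes the height by at
most one, so the computation has a last configuration of height $i$, and all
later ones are higher. This configuration is therefore of the form
$p_i\alpha_i$, and no symbol of $\alpha_i$ is popped afterwards. Put
\[
S_i=\{r\in Q\mid \bar{p}\beta_i\reach r\},\qquad
R_i=\{(r,r')\in Q\times Q\mid \calL(r\alpha_i)\preceq\calL(r'\alpha_i)\}.
\]
By the pigeonhole principle, $(p_i,S_i,R_i)=(p_j,S_j,R_j)$ for some $i<j$. Let
$p=p_i$, $S=S_i$, $\delta=\alpha_i$, and define $\gamma$ by
$\alpha_j=\gamma\delta$; hence $\beta_i=\beta_j\gamma$.

Cutting the fixed computation at $p_i\alpha_i$ and $p_j\alpha_j$ gives
$s\reach p\delta$, $p\reach p\gamma$, and $p\reach\bar{p}\beta_j$. As $S=S_j$,
this proves~1. For $r\in S=S_i$ we split $\bar{p}\beta_j\gamma\reach r$ into
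$\bar{p}\beta_j\reach r'$ and $r'\gamma\reach r$; then $r'\in S_j=S$, which
proves~2. Since $s\reach p\delta\reach\bar{p}\beta_j\delta$, the minimality of
$\bar{p}\alpha=\bar{p}\beta_j\gamma\delta$ implies that some word separates
$\bar{p}\beta_j\gamma\delta$ and $\bar{p}\beta_j\delta$. So 3 follows from
Claim~\ref{cl:expose}. Finally, 4 says that $R_i=R_j$.
\end{proof}

We fix such $p,S,\gamma,\delta$, and refer to their four properties as
conditions 1--4. We call a state $r$ \emph{sensitive} if the languages
$\calL(r\gamma^k\delta)$, $k\geq 0$, are not all equal.

\begin{claim}\label{cl:cycle}
There are a sensitive state $q\in S$ and $b\geq 1$ such that
$q\gamma^b\reach q$.
\end{claim}

\begin{proof}
If $r'\gamma\gt{u}r$ and $r$ is sensitive, then so is $r'$, since
$\calL(r\gamma^k\delta)=u\backslash\calL(r'\gamma^{k+1}\delta)$ for all $k$.
Conditions 3 and~2 thus yield sensitive states $r_0,r_1,r_2,\ldots$ in $S$ with
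$r_{t+1}\gamma\reach r_t$ for all~$t$. Let $q$ be a state that occurs twice in
this sequence.
\end{proof}

The next claim is the one place where the order is used.

\begin{claim}\label{cl:silent}
If $r\gamma^e\gt{\varepsilon}r$ for some $e\geq 1$, then the state $r$ is not
sensitive.
\end{claim}

\begin{proof}
Splitting this computation and repeating it, we get a periodic sequence of
states $r=r_0,r_1,r_2,\ldots$ with $r_t\gamma\gt{\varepsilon}r_{t+1}$ for
all~$t$. Let $K_t=\calL(r\gamma^t\delta)$. By~\eqref{eq:quot},
\[
K_t=\calL(r_t\delta)\qquad\text{and}\qquad K_{t+1}=\calL(r_t\gamma\delta).
\]
So the sequence $K_0,K_1,K_2,\ldots$ is periodic. It is also monotone, because
condition~4 for the states $r_t,r_{t+1}$ says that $K_t\preceq K_{t+1}$ iff
$K_{t+1}\preceq K_{t+2}$. Hence it is constant.
\end{proof}

\begin{claim}\label{cl:limit}
Let $q\in Q$, $z\in\Delta^*$, and $k\geq|Q|\cdot(|z|+1)$. Then $z$ does not
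separate $q\gamma^k\delta$ and $q\gamma^{k+1}\delta$.
\end{claim}

\begin{proof}
Suppose it does. By Claim~\ref{cl:expose}, a prefix $u$ of $z$ leads from
$q\gamma^k$ to a configuration with empty stack. Split this computation into
$r_{t-1}\gamma\gt{u_t}r_t$ for $t=1,\ldots,k$, where $r_0=q$ and
$u=u_1\cdots u_k$. Two of the $k+1$ pairs $(r_t,|u_1\cdots u_t|)$,
$0\leq t\leq k$, coincide, say for $t<t'$. Then
$r_t\gamma^{t'-t}\gt{\varepsilon}r_t$, so $r_t$ is not sensitive by
Claim~\ref{cl:silent}. The prefix $u_1\cdots u_t$ of $z$ thus takes our two
configurations to $r_t\gamma^{k-t}\delta$ and $r_t\gamma^{k+1-t}\delta$, which
have the same language. By~\eqref{eq:quot}, this contradicts the assumption
on~$z$.
\end{proof}

It remains to name the words. Take $q,b$ from Claim~\ref{cl:cycle}. By that
claim and condition~1, there are $v_0,x_0,w,y\in\Delta^*$ with
\[
s\gt{v_0}p\delta,\qquad p\gt{x_0}p\gamma,\qquad p\gt{w}q,\qquad
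q\gamma^b\gt{y}q.
\]
As $q$ is sensitive, there is a word $z$ that lies in $\calL(q\gamma^k\delta)$
for some but not all $k$. By~\eqref{eq:quot}, $z\in\calL(q\gamma^k\delta)$ iff
$v_0x_0^kwz\in L$, and by Claim~\ref{cl:limit} the truth value is the same for
all large $k$. So for a suitable $L'\in\{L,\overline{L}\}$ the set
$\{k\geq 0\mid v_0x_0^kwz\in L'\}$ is finite and non-empty. Let $\ell$ be its
maximum, and put $v=v_0x_0^\ell$ and $x=x_0^b$. Then (ii) holds by the choice
of~$\ell$. Property~(i) follows from~\eqref{eq:quot}, since both $vx^{m+1}wy$
and $vx^mw$ lead from $s$ to $q\gamma^{\ell+bm}\delta$. This proves
Lemma~\ref{lem:witness}, and with it Theorem~\ref{thm:main}.\qed

\section{Conclusion and Open Problems}
\label{sec:concl}

We have derived the theorem of Jan\v{c}ar and \v{S}\'{\i}ma from two levels of
one stack that agree in a state, a set of states, and an ordering of states.

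Non-regularity served only to provide a reachable configuration of height at
least $N$ that is lowest for its language. Since the conclusion of
Theorem~\ref{thm:main} fails for regular languages, each non-empty left quotient
of a \emph{regular} language accepted by $\calM$ is the language of a
configuration of height below $N$. The same proof thus gives a doubly
exponential bound on the size of an equivalent finite automaton, as was first
obtained by Valiant~\cite{Valiant75}.

Once the automaton is in the form of our convention, determinism is used only
through~\eqref{eq:quot}. An obstacle to extending the theorem to all
context-free languages is discussed in~\cite{BCO26}. We do not know whether it
extends to unambiguous languages, a case suggested in~\cite{JS21}, or to
context-free languages with context-free complements.

\end{document}
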